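# Spanning trees of color-shifted complexes by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Kook, Lee and Martin proved the Aalipour–Duval product formula for the weighted spanning tree enumerator of a color-shifted complex, using higher-dimensional electrical networks. We give a short, self-contained proof. The enumerator is a Gram determinant of cycles, and these cycles are wedge products of vectors indexed by vertices. Orthogonalizing the vertex vectors makes the Gram matrix diagonal. The same proof covers shifted complexes and color-shifted complexes with several vertices of each color in a facet.

## 1. Introduction

Let $\Delta$ be a finite pure simplicial complex of dimension $d\ge1$, and let $\Delta_i$ be its set of $i$-dimensional faces. Homology is reduced and has integer coefficients. A *spanning tree* of $\Delta$ is a subcomplex $\Upsilon$ that contains all faces of dimension less than $d$ and satisfies $H_d(\Upsilon)=0$ and $\operatorname{rank}H_{d-1}(\Upsilon)=\operatorname{rank}H_{d-1}(\Delta)$. Give each vertex $v$ an indeterminate weight $x_v$, and put $x_\sigma=\prod_{v\in\sigma}x_v$. The *weighted tree enumerator* is

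$$
K(\Delta)=\sum_{\Upsilon}\ \bigl|\operatorname{Tor}H_{d-1}(\Upsilon)\bigr|^2\prod_{\sigma\in\Upsilon_d}x_\sigma ,
$$

where the sum is over spanning trees and $\operatorname{Tor}$ denotes the torsion subgroup.

Let the vertices be pairs $(q,j)$, with *color* $q\in\{1,\dots,d+1\}$ and *index* $j\in\{1,\dots,n_q\}$. The complex $\Delta$ is *color-shifted* if every facet has exactly one vertex of each color, and lowering the index of a vertex of a face always gives a face.

Call the vertices $(q,1)$ *roots*, and let $\Gamma$ be the subcomplex of faces that contain no root. Write

$$D_{q,j}=x_{q,1}+\dots+x_{q,j}.$$

For $\rho\in\Delta_{d-1}$, let $m(\rho)$ be the color missing from $\rho$, and let $k(\rho)$ be the largest $j$ with $\rho\cup\{(m(\rho),j)\}\in\Delta$. For a vertex $v$, let $\varepsilon(v)$ be the number of facets that contain both $v$ and a root of another color.

**Theorem 1** (Duval–Kook–Lee–Martin [8, Theorem 5.6]). *For every color-shifted complex $\Delta$,*

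$$
K(\Delta)=\prod_v x_v^{\varepsilon(v)}\prod_{\rho\in\Gamma_{d-1}}D_{m(\rho),k(\rho)} .
$$

### Previous work

The case $d=1$, that of Ferrers graphs, is due to Ehrenborg and van Willigenburg [9]. It also has a bijective proof by Burns [5] and a short Laplacian proof by Klee and Stamps [11]. Complete colorful complexes were treated by Adin [2], and with weights by Aalipour, Duval, Kook, Lee and Martin [1]. Aalipour and Duval conjectured Theorem 1 and proved it for $d=2$ (see [8]).

The only earlier proof of the full theorem that I know is the one in [8]. It adds facets one at a time. For each new facet it attaches a current generator, writes down currents and voltages, and verifies both Kirchhoff laws, using a homology basis of Babson and Novik [3]. It then applies the Kook–Lee theorem, which expresses simplicial effective resistance as a ratio of tree enumerators. A separate and considerably longer verification in [8] recovers the formula of Duval, Klivans and Martin [7] for shifted complexes.

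### What is new

The proof below reduces Theorem 1, in every dimension, to the orthogonality of the vectors

$$e_j-\frac{x_1e_1+\dots+x_{j-1}e_{j-1}}{x_1+\dots+x_{j-1}}\qquad(j\ge 2)$$

for the inner product $\langle e_i,e_j\rangle=\delta_{ij}/x_i$. It needs no electrical theory and no induction on facets. Its only outside tools are basic exterior algebra, the Cauchy–Binet formula, the acyclicity of a simplex, and the homology sequence of a pair. The homology basis and the matrix-tree identity are both proved along the way.

The argument also applies unchanged to a larger class of complexes (Theorem 2), for which I have not seen the formula stated. This class includes shifted complexes, so one proof gives both enumeration theorems and both ratio theorems of [8].

Several ingredients are known. The cycle basis in Step 1 is that of [3] and, for shifted complexes, of Björner and Kalai [4]. Triangular changes of vertex basis are standard in algebraic shifting. Step 2 is Kalai's Cauchy–Binet argument [10] applied to cycles; the resulting identity is a weighted form of Trent's theorem, which Cappell and Miller [6] treat for cell complexes. The vectors displayed above are weighted versions of the classical Helmert contrasts. Their products appear, up to scale, as the currents in [8, Section 5]. The simplification comes from using these products all at once, as an orthogonal basis.

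## 2. Proof of Theorem 1

Both sides are polynomials, so we may assume that the weights are positive real numbers. Steps 1–3 use only the following two properties of $\Delta$.

**(A)** If each vertex of a face is replaced by a vertex of the same color and no larger index, and the new vertices are distinct, then they form a face.

**(B)** For each $\rho\in\Gamma$, the sets $R$ of roots with $R\cup\rho\in\Delta$ are exactly the subsets of one set $R_\rho$. This set is empty if and only if $\rho\in\Gamma_d$.

Property (A) is immediate from the definition. In (B), $R_\rho$ consists of the roots of the colors missing from $\rho$: extend $\rho$ to a facet and lower the added vertices to roots.

We write chains in the exterior algebra on generators $e_v$, one for each vertex. Order the vertices with the roots first. For any vectors $w_v$ indexed by vertices, put $w_\sigma=\bigwedge_{v\in\sigma}w_v$, with the factors in this order. The $e_\sigma$ with $\sigma\in\Delta$, including $e_\emptyset=1$, form the usual basis of the augmented chain complex of $\Delta$. The boundary map is determined by $\partial e_v=1$ and the rule

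$$\partial(\alpha\wedge\beta)=\partial\alpha\wedge\beta+(-1)^{\deg\alpha}\alpha\wedge\partial\beta .$$

### Step 1. A basis of cycles

Put $f_{q,1}=e_{q,1}$, and $f_{q,j}=e_{q,j}-e_{q,1}$ for $j\ge2$. For $\sigma\in\Delta$, expand the product $f_\sigma$. By (A), it equals $e_\sigma$ plus an integer combination of terms $e_{\sigma'}$, where $\sigma'\in\Delta$ has a smaller sum of indices than $\sigma$. This change of basis is unitriangular, so the $f_\sigma$ also form a $\mathbb Z$-basis of the chain complex.

Write a face as $R\cup\rho$, with $R$ a set of roots and $\rho\in\Gamma$. Then $f_{R\cup\rho}=e_R\wedge f_\rho$. Since $\partial f_v=0$ for every non-root $v$,

$$\partial(e_R\wedge f_\rho)=(\partial e_R)\wedge f_\rho .$$

By (B), the chain complex is therefore the direct sum, over $\rho\in\Gamma$, of the augmented chain complexes of the simplices on the sets $R_\rho$, shifted in degree. A summand with $R_\rho\neq\emptyset$ is acyclic. The remaining summands are $\mathbb Zf_\tau$ for $\tau\in\Gamma_d$. Hence

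$$H_{d-1}(\Delta)=0,\qquad H_d(\Delta)=\bigoplus_{\tau\in\Gamma_d}\mathbb Z f_\tau .$$

### Step 2. The enumerator is a Gram determinant

Let $Z$ be the $\Delta_d\times\Gamma_d$ matrix whose columns are the cycles $f_\tau$, written in the basis $e_\sigma$. For $S\subseteq\Delta_d$, let $Z_S$ be the submatrix with row set $S$, and let $\Upsilon=\Delta\setminus S$. By Step 1, the homology sequence of the pair $(\Delta,\Upsilon)$ reads

$$0\to H_d(\Upsilon)\to\mathbb Z^{\Gamma_d}\xrightarrow{\ Z_S\ }\mathbb Z^{S}\to H_{d-1}(\Upsilon)\to0 .$$

Thus $\Upsilon$ is a spanning tree exactly when $Z_S$ is square and nonsingular, and in that case $|H_{d-1}(\Upsilon)|=|\det Z_S|$.

Declare the $e_v$ to be orthogonal with $\|e_v\|^2=1/x_v$, and give the real exterior powers the induced inner product

$$\langle w_0\wedge\dots\wedge w_d,\ w'_0\wedge\dots\wedge w'_d\rangle=\det\bigl(\langle w_i,w'_j\rangle\bigr).\tag{1}$$

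The $e_\sigma$ are then orthogonal with $\|e_\sigma\|^2=1/x_\sigma$. By Cauchy–Binet,

$$
\det\bigl(\langle f_\tau,f_{\tau'}\rangle\bigr)_{\tau,\tau'\in\Gamma_d}
=\sum_{|S|=|\Gamma_d|}\frac{(\det Z_S)^2}{\prod_{\sigma\in S}x_\sigma}
=\frac{K(\Delta)}{\prod_{\sigma\in\Delta_d}x_\sigma}.\tag{2}
$$

As usual, an empty determinant equals $1$.

### Step 3. Orthogonalize the vertex vectors

Fix a color $q$ and omit it from the notation. For $j\ge2$ put

$$
u_j=e_j-\sum_{1\le i<j}\frac{x_i}{D_{j-1}}\,e_i
=f_j-\sum_{2\le i<j}\frac{x_i}{D_{j-1}}\,f_i .\tag{3}
$$

The vector $u_j$ has the same inner product, $-1/D_{j-1}$, with each of $e_1,\dots,e_{j-1}$. Every earlier $u_i$ is a combination of these vectors with coefficient sum zero, so $u_j\perp u_i$. Also,

$$\|u_j\|^2=\frac1{x_j}+\frac1{D_{j-1}}=\frac1{x_j}\cdot\frac{D_j}{D_{j-1}} .$$

Vectors of different colors are orthogonal, so all the $u_v$ are pairwise orthogonal. By (1), the products $u_\tau$ for $\tau\in\Gamma_d$ are pairwise orthogonal, and $\|u_\tau\|^2=\prod_{v\in\tau}\|u_v\|^2$.

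Now expand $u_\tau$ using the second expression in (3), in which only non-roots occur. By (A), it equals $f_\tau$ plus a combination of terms $f_{\tau'}$, where $\tau'\in\Gamma_d$ has a smaller sum of indices. A unitriangular change of basis preserves the Gram determinant, so the left side of (2) equals $\prod_{\tau\in\Gamma_d}\|u_\tau\|^2$. Therefore

$$
\boxed{\;K(\Delta)=\prod_{\sigma\in\Delta_d\setminus\Gamma_d}x_\sigma\ \cdot\prod_{\tau\in\Gamma_d}\ \prod_{(q,j)\in\tau}\frac{D_{q,j}}{D_{q,j-1}}\;}\tag{4}
$$

### Step 4. Collect the factors

Formula (4) has one factor for each facet $\sigma$ and each vertex $v=(q,j)\in\sigma$. The factor is $x_v$ if $\sigma$ contains a root, and $D_{q,j}/D_{q,j-1}$ otherwise. Group the factors according to the face $\rho=\sigma\setminus\{v\}$.

The faces $\rho$ that contain a root together contribute $\prod_v x_v^{\varepsilon(v)}$. A face $\rho\in\Gamma_{d-1}$, with $q=m(\rho)$ and $k=k(\rho)$, is completed to a facet by exactly the vertices $(q,1),\dots,(q,k)$. It contributes

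$$x_{q,1}\cdot\frac{D_{q,2}}{D_{q,1}}\cdots\frac{D_{q,k}}{D_{q,k-1}}=D_{q,k}.$$

This proves Theorem 1. ∎

## 3. Shifted complexes and a common generalization

Now use $r$ colors, and fix positive integers $a_1,\dots,a_r$ with sum $d+1$. Call $\Delta$ *color-shifted of type* $(a_1,\dots,a_r)$ (cf. [3]) if

- every facet has exactly $a_q$ vertices of color $q$, and
- replacing a vertex of a face by a vertex of the same color and smaller index, not already in the face, always gives a face.

Type $(1,\dots,1)$ is the case treated above. Type $(d+1)$, with a single color, gives the pure *shifted* complexes. Roots, $\Gamma$ and $D_{q,j}$ are defined as before.

**Theorem 2.** *Formula (4) holds for color-shifted complexes of every type.*

*Proof.* It suffices to check (A) and (B).

For (A), replace the vertices one at a time, in increasing order of index. Suppose that $v$ is about to be replaced by $v'\ne v$. Then $v'$ differs from the earlier replacements by hypothesis, and its index is smaller than that of every vertex not yet treated. So $v'$ is not in the current face, and the replacement gives a face.

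For (B), let $R_\rho$ consist of the roots of those colors $q$ that occur fewer than $a_q$ times in $\rho$. This set is empty exactly when $\rho\in\Gamma_d$, and no root outside it can be added to $\rho$. Extend $\rho$ to a facet $\sigma$. For each root in $R_\rho\setminus\sigma$, replace a vertex of $\sigma\setminus\rho$ of the same color by that root. The resulting facet contains $R_\rho\cup\rho$. ∎

If $\tau\in\Gamma_d$ and $\Delta\setminus\{\tau\}$ is still color-shifted of the same type, then dividing two instances of (4) gives

$$\frac{K(\Delta)}{K(\Delta\setminus\{\tau\})}=\prod_{(q,j)\in\tau}\frac{D_{q,j}}{D_{q,j-1}} .$$

This contains both ratio theorems [8, Theorems 5.2 and 6.2].

Finally, let $\Delta$ be a pure shifted complex on $\{1,\dots,n\}$, and write $D_j=x_1+\dots+x_j$. For $2\le j\le n$, let $c_j$ be the number of $\tau\in\Gamma_d$ such that

$$j\in\tau,\qquad j+1\notin\tau,\qquad (\tau\setminus\{j\})\cup\{j+1\}\notin\Gamma_d .$$

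In the terminology of [8], $c_j$ counts the critical pairs of $\Gamma$ whose signature $(S,T)$ has $\max T=j$.

**Corollary 3** ([7]; [8, Theorem 6.10]). *For a pure shifted complex,*

$$K(\Delta)=\prod_{\sigma\in\Delta_d:\ 1\in\sigma}x_\sigma\ \cdot\prod_{j=2}^n\Bigl(\frac{D_j}{D_1}\Bigr)^{c_j}.$$

*Proof.* Let $g_j$ be the number of faces in $\Gamma_d$ that contain $j$, so $g_{n+1}=0$. For $j\ge2$, replacing $j+1$ by $j$ maps the faces in $\Gamma_d$ that contain $j+1$ but not $j$ injectively to those that contain $j$ but not $j+1$. It misses exactly $c_j$ of the latter, so $c_j=g_j-g_{j+1}$. The product over $\Gamma_d$ in (4) is therefore

$$\prod_{j=2}^n\Bigl(\frac{D_j/D_1}{D_{j-1}/D_1}\Bigr)^{g_j}=\prod_{j=2}^n\Bigl(\frac{D_j}{D_1}\Bigr)^{c_j}.\qquad∎$$
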